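\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\one}{\mathsf{1}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\mult}{\mathit{mult}}
\newcommand{\Spr}{\mathit{Spr}}
\newcommand{\wJ}{w_{J\circ}}

\title{Partial Resolutions and Inclusion--Exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Trinh and Williams showed that the Harish-Chandra transform takes the two partial Springer resolutions of a finite reductive group to relative norms in its Hecke algebra.
For the larger resolution, their proof depends on a theorem of Kawanaka about unipotent elements in Bruhat cells.
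We give a short proof from Bruhat decomposition: an orbit count handles the smaller resolution, and inclusion--exclusion passes from it to the larger.
The argument uses neither characters nor induction on the rank, and holds for split and nonsplit groups in every characteristic.
Kawanaka's count becomes a corollary.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}

Fix a connected reductive group $\mathbf{G}$ defined over a finite field of order $q$ and arbitrary characteristic $p$, with Frobenius map $F$.
Choose an $F$-stable Borel subgroup $\mathbf{B}$, with unipotent radical $\mathbf{U}$, and an $F$-stable maximal torus inside it.
Let $G \supseteq B \supseteq U$ be the groups of $F$-fixed points.
The $F$-fixed points of the Weyl group form a Coxeter system $(W, S)$, with length function $\ell$.

We refer to the elements of $X = G/B$ as \emph{flags}.
The \emph{relative position} $\delta(hB, gB)$ is the element $w \in W$ such that $h^{-1}g \in BwB$.
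The Hecke algebra $H_B^G$ consists of the $G$-invariant functions $X \times X \to \mathbf{Z}[\frac{1}{q}]$, multiplied by the rule
\[
(\varphi \ast \psi)(x, x') = \sum_{y \in X} \varphi(x, y)\,\psi(y, x').
\]
It has a basis $(\one_w)_{w \in W}$, where $\one_w$ is the indicator function of $\delta^{-1}(w)$.
Put $q_w = |BwB/B|$.

A subset $J \subseteq S$ generates a subgroup $W_J$, whose longest element is an involution $\wJ$.
Write $W^{J,-}$, \emph{resp.}\ $W^{J,+}$, for the set of $w \in W$ that are shortest, \emph{resp.}\ longest, in $W_Jw$.
The Hoefsmit--Scott \emph{relative norm} \cite{jones} of an element $\alpha$ in the span of $(\one_w)_{w \in W_J}$ is
\[
N_J^S(\alpha) = \sum_{v \in W^{J,-}} q_v^{-1}\, \one_{v^{-1}} \ast \alpha \ast \one_v.
\]
Trinh--Williams \cite{tw} found a geometric meaning for the norms of $1$ and $\one_{\wJ}^2$.
The purpose of this paper is to give an elementary proof of their result.

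\subsection{The Theorem of Trinh--Williams}

Let $\mathbf{P}_J \supseteq \mathbf{B}$ be the $F$-stable parabolic subgroup of type $J$.
Write $P_J$ for its group of $F$-fixed points, $U_J$ for that of its unipotent radical, and $V_J$ for the set of unipotent elements of $P_J$.
By Lang's theorem, the two \emph{partial Springer resolutions} have the following sets of $F$-fixed points:
\begin{align*}
\Spr_J^- &= \{(u, gP_J) \in G \times G/P_J \mid u \in gU_Jg^{-1}\},\\
\Spr_J^+ &= \{(u, gP_J) \in G \times G/P_J \mid u \in gV_Jg^{-1}\}.
\end{align*}
Let $f_J^\pm(u)$ be the number of points of $\Spr_J^\pm$ over $u \in G$.
The \emph{Harish-Chandra transform} of a class function $f$ on $G$ is
\[
(\HC_!\, f)(x, x') = \sum_{\substack{g \in G \\ gx = x'}} f(g).
\]
Thus $\HC_!\, f_J^\pm$ records the sizes of the fibers of the map
\[
\mult : E_J^\pm = X \times \Spr_J^\pm \to X \times X,
\qquad (x, u, gP_J) \mapsto (x, ux).
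\]
In \cite{tw} it is denoted $\mult_!\one_{E_J^\pm}$.

\begin{thm}[Trinh--Williams]\label{thm:main}
Every subset $J \subseteq S$ satisfies:
\begin{enumerate}
\item $\mult_!\one_{E_J^-} = |U_J|\, N_J^S(1)$.
\item $\mult_!\one_{E_J^+} = |U_J|\, N_J^S(\one_{\wJ}^2)$.
\end{enumerate}
\end{thm}

This is the general form of their main theorem \cite[\S3.1]{tw}, without their standing hypothesis that $p$ is good.
When $G$ is split, we have $q_w = q^{\ell(w)}$ and $|U_J| = q^{\ell(w_{S\circ}) - \ell(\wJ)}$, and $\one_w$ is the specialization of the generic Hecke operator $T_w$.
The theorem then takes the form stated in \cite[\S1.3]{tw}.

\subsection{Exchanging the Signs}

Put $q_J = q_{\wJ}$.
Up to scalars, the two norms in Theorem~\ref{thm:main} are the sums
\[
\Sigma_{J,\pm} = \sum_{w \in W^{J,\pm}} q_w^{-1}\, \one_{w^{-1}} \ast \one_w,
\]
whose terms do not depend on $J$.
Our proof rests on the fact that the functions $f_J^\pm$ are sums of the same shape, with the two index sets exchanged.

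\begin{prop}\label{prop:fibers}
Let $u \in G$ be unipotent, and let $x$ be a flag fixed by $u$.
For $w \in W$, let $n_w$ be the number of $u$-fixed flags $y$ with $\delta(y, x) = w$.
Then for every $J \subseteq S$,
\[
f_J^+(u) = \sum_{w \in W^{J,-}} n_w
\qquad\text{and}\qquad
q_J f_J^-(u) = \sum_{w \in W^{J,+}} n_w.
\]
\end{prop}

Inclusion--exclusion expresses a sum over $W^{J,+}$ through sums over the sets $W^{I,-}$ with $I \subseteq J$.
The same formula holds with the signs exchanged.
Hence $f_J^+$ is built from the $q_If_I^-$ exactly as $\Sigma_{J,+}$ is built from the $\Sigma_{I,-}$, and part (2) of the theorem follows from part (1) by linearity.

Sections~\ref{sec:flags} and~\ref{sec:proof} contain the whole proof.
Section~\ref{sec:local} is a supplement, where the same argument recovers the stratified identities of \cite[\S3.2]{tw} and the counts of unipotent elements due to Kawanaka and Steinberg.

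\begin{rem}\label{rem:prior}
In \cite[\S3.5]{tw}, part (2) is reduced, by a comparison of fibers in configuration spaces of flags, to Kawanaka's Theorem 4.1 in \cite{kawanaka}.
For split $G$ and $J = S$, other proofs of Kawanaka's count are known.
Lusztig's proof \cite[Prop.~2.2]{lusztig} uses Springer representations, Deligne--Lusztig characters, and Alvis--Curtis duality.
Trinh \cite{trinh} recovers the count from a generalization of K\'alm\'an's identity for HOMFLYPT polynomials.

The ingredients of our proof have a long history.
The proof of (1) is the orbit count of \cite[\S3.4]{tw}, phrased through Tits's projections in buildings \cite{tits}.
Inclusion--exclusion over subsets of $S$ goes back to Solomon \cite{solomon} and to Curtis's formula for the Steinberg character \cite{curtis66}.
As far as we know, that formula is also the main tool in Kawanaka's own proof.
Inclusion--exclusion is applied to the $\Sigma_{J,\pm}$ in \cite[\S1.7]{tw}, in order to construct further central elements.

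The relation \eqref{eq:duality} that we deduce from Proposition~\ref{prop:fibers} is not new either.
For $J = S$, it is Springer's formula for the characteristic function of the unipotent set \cite{springer}, and in general it is an instance of Alvis--Curtis duality \cite{alvis, curtis80}.
The proposition itself is an elementary counterpart to the Borho--MacPherson description of partial Springer fibers \cite{bm}.

Our contribution is to observe that this relation turns (1) into (2), and to obtain it directly by counting fixed flags.
None of the results in this remark is assumed below.
\end{rem}

\section{Flags and Residues}\label{sec:flags}

\subsection{}

Here we list everything that we take from the literature, then draw some immediate consequences.
The four facts below hold whether or not $G$ is split.
See \cite[Ch.~1--2]{carter} for (A) and (D), and \cite[\S8.4, \S2.1]{gp} for (B) and (C).

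\begin{enumerate}
\item[(A)]
$G$ is the disjoint union of the sets $BwB = UwB$ for $w \in W$, and $P_J = BW_JB$.

\item[(B)]
If $\ell(ww') = \ell(w) + \ell(w')$, then $\one_w \ast \one_{w'} = \one_{ww'}$.
In particular, $q_{ww'} = q_wq_{w'}$, and the conditions $\delta(x, y) = w$ and $\delta(y, z) = w'$ force $\delta(x, z) = ww'$.

\item[(C)]
Each $w \in W$ factors uniquely as $av$ with $a \in W_J$ and $v \in W^{J,-}$, and then $\ell(w) = \ell(a) + \ell(v)$.
Thus $W^{J,+} = \wJ W^{J,-}$.
Moreover, $w$ lies in $W^{J,-}$, \emph{resp.}\ $W^{J,+}$, if and only if $\ell(sw) > \ell(w)$, \emph{resp.}\ $\ell(sw) < \ell(w)$, for all $s \in J$.

\item[(D)]
$U$ is a Sylow $p$-subgroup of $G$, normal in $B$.
The group $U_J$ is normal in $P_J$ and equal to $U \cap \wJ U\wJ^{-1}$.
\end{enumerate}

The unipotent elements of $G$ are those of $p$-power order.
So by (D), each of them fixes some flag, and those that fix $gB$ form the group $gUg^{-1}$.
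By (A), this group is transitive on the flags in any given position relative to $gB$.

\subsection{Residues}

A \emph{$J$-residue} is a fiber $R = gP_J/B$ of the map $X \to G/P_J$.
Two flags lie in the same $J$-residue if and only if their relative position lies in $W_J$.
Set
\[
U_R = gU_Jg^{-1}
\qquad\text{and}\qquad
V_R = gV_Jg^{-1}.
\]
Then $U_R \subseteq V_R$, and $V_R$ is the set of unipotent elements that stabilize $R$.
The number $f_J^-(u)$, \emph{resp.}\ $f_J^+(u)$, counts the $J$-residues $R$ with $u \in U_R$, \emph{resp.}\ $u \in V_R$.

If $y, z \in R$ satisfy $\delta(y, z) = \wJ$, then we can choose $g$ so that $(y, z) = (gB, g\wJ B)$.
For any such pair, (D) gives
\begin{equation}\label{eq:radical}
U_R = \{u \in G \text{ unipotent} \mid uy = y \text{ and } uz = z\}.
\end{equation}
In particular, $U_J$ is the stabilizer of $\wJ B$ in $U$, so
\begin{equation}\label{eq:order}
|U| = q_J\,|U_J|.
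\end{equation}

\subsection{Nearest and Farthest Flags}

For a $J$-residue $R$ and a flag $x$, let
\[
R^\pm(x) = \{y \in R \mid \delta(y, x) \in W^{J,\pm}\}.
\]

\begin{lem}\label{lem:gate}
The set $R^-(x)$ consists of a single flag $x_R$.
The set $R^+(x)$ consists of the $q_J$ flags $y$ with $\delta(y, x_R) = \wJ$.
\end{lem}

\begin{proof}
By (A) and (C), we can write $R = gP_J/B$ and $x = gavB$ with $a \in W_J$ and $v \in W^{J,-}$.
The flag $x_R = gaB$ lies in $R$ and satisfies $\delta(x_R, x) = v$.
For any $y \in R$, we have $\delta(y, x_R) \in W_J$, so (B) and (C) give
\[
\delta(y, x) = \delta(y, x_R)\,v.
\]
This element lies in $W^{J,-}$ exactly when $\delta(y, x_R)$ is the identity, and in $W^{J,+}$ exactly when $\delta(y, x_R) = \wJ$.
\end{proof}

The uniqueness of $x_R$ shows that
\begin{equation}\label{eq:equivariance}
g \cdot x_R = (gx)_R
\quad\text{whenever $g \in G$ stabilizes $R$}.
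\end{equation}

\subsection{Inclusion--Exclusion}

\begin{lem}\label{lem:sieve}
For any family $(c_w)_{w \in W}$ in an abelian group, and either choice of sign,
\[
\sum_{w \in W^{J,\pm}} c_w
= \sum_{I \subseteq J} (-1)^{|I|} \sum_{w \in W^{I,\mp}} c_w.
\]
\end{lem}

\begin{proof}
By (C), the set $W^{J,\pm}$ is the complement of $\bigcup_{s \in J} W^{\{s\},\mp}$, while $W^{I,\mp} = \bigcap_{s \in I} W^{\{s\},\mp}$.
\end{proof}

\section{The Two Transforms}\label{sec:proof}

\subsection{}

We now prove Theorem~\ref{thm:main}, and Proposition~\ref{prop:fibers} on the way.
By definition, $N_J^S(1) = \Sigma_{J,-}$.
By (B) and (C), the substitution $w = \wJ v$ gives $N_J^S(\one_{\wJ}^2) = q_J\Sigma_{J,+}$.
In view of \eqref{eq:order}, the two parts of the theorem are therefore equivalent to
\begin{align}
q_J\, \HC_!\, f_J^- &= |U|\, \Sigma_{J,-},\label{eq:minus}\\
\HC_!\, f_J^+ &= |U|\, \Sigma_{J,+}.\label{eq:plus}
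\end{align}
We will also use that, by the definition of convolution,
\begin{equation}\label{eq:convolution}
(\one_{w^{-1}} \ast \one_w)(x, x') = |\{y \in X \mid \delta(y, x) = \delta(y, x') = w\}|.
\end{equation}

\subsection{Proof of (1)}

\begin{lem}\label{lem:orbit}
Let $R$ be a $J$-residue, let $x, x'$ be flags, and let $v = \delta(x_R, x)$.
Then
\[
|\{u \in U_R \mid ux = x'\}| =
\begin{cases}
|U_J|/q_v &\text{if $\delta(x_R, x') = v$},\\
0 &\text{otherwise}.
\end{cases}
\]
\end{lem}

\begin{proof}
It suffices to show that the $U_R$-orbit of $x$ consists of the $q_v$ flags $x'$ with $\delta(x_R, x') = v$.
Choose $z \in R^+(x)$.
By \eqref{eq:radical}, $U_R$ is the set of unipotent elements fixing both $z$ and $x_R$.
So every $x'$ in the orbit satisfies $\delta(x_R, x') = v$.

Conversely, suppose that $\delta(x_R, x') = v$.
Then $x'_R = x_R$, and $\delta(z, x) = \wJ v = \delta(z, x')$.
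Hence some unipotent $u$ fixing $z$ sends $x$ to $x'$.
Since $z \in R$, this element stabilizes $R$, so \eqref{eq:equivariance} gives $ux_R = x'_R = x_R$.
Thus $u \in U_R$.
\end{proof}

Now sum over all $J$-residues $R$.
By Lemma~\ref{lem:gate}, $x_R$ runs once over the flags $y$ with $\delta(y, x) \in W^{J,-}$.
Therefore
\[
(\HC_!\, f_J^-)(x, x')
= \sum_{v \in W^{J,-}} \frac{|U_J|}{q_v}\,
|\{y \in X \mid \delta(y, x) = \delta(y, x') = v\}|.
\]
By \eqref{eq:convolution}, the right-hand side is $|U_J|\,\Sigma_{J,-}(x, x')$.
This proves \eqref{eq:minus}.\qed

\subsection{Fixed Flags}

Proposition~\ref{prop:fibers} is the sum of the next lemma over all $J$-residues.

\begin{lem}\label{lem:fixed}
Let $u$ be a unipotent element fixing a flag $x$, and let $R$ be a $J$-residue.
\begin{enumerate}
\item The number of $u$-fixed flags in $R^-(x)$ is $1$ if $u \in V_R$, and $0$ otherwise.
\item The number of $u$-fixed flags in $R^+(x)$ is $q_J$ if $u \in U_R$, and $0$ otherwise.
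\end{enumerate}
\end{lem}

\begin{proof}
If $u \notin V_R$, then $u$ moves $R$ to a disjoint residue, and both counts are zero.
If $u \in V_R$, then $u$ fixes $x_R$ by \eqref{eq:equivariance}, which gives (1).
Each of the $q_J$ flags $y \in R^+(x)$ satisfies $\delta(y, x_R) = \wJ$.
So by \eqref{eq:radical}, $u$ fixes $y$ if and only if $u \in U_R$, which gives (2).
\end{proof}

\subsection{Proof of (2)}

Let $u$ be unipotent, and choose a flag that it fixes.
Applying Lemma~\ref{lem:sieve} to the numbers $n_w$ of Proposition~\ref{prop:fibers}, we find that
\begin{equation}\label{eq:duality}
f_J^+ = \sum_{I \subseteq J} (-1)^{|I|}\, q_I f_I^-
\end{equation}
holds at $u$.
At all other elements of $G$, both sides vanish.
Hence
\begin{align*}
\HC_!\, f_J^+
&= \sum_{I \subseteq J} (-1)^{|I|}\, q_I\, \HC_!\, f_I^-
&&\text{by \eqref{eq:duality}}\\
&= |U| \sum_{I \subseteq J} (-1)^{|I|}\, \Sigma_{I,-}
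&&\text{by \eqref{eq:minus}}\\
&= |U|\, \Sigma_{J,+}
&&\text{by Lemma~\ref{lem:sieve}}.
\end{align*}
This is \eqref{eq:plus}, and the proof of Theorem~\ref{thm:main} is complete.\qed

\begin{ex}
Let $G = \mathrm{SL}_2(\mathbf{F}_q)$ and $J = S = \{s\}$.
The identity fixes $q + 1$ flags, and every other unipotent element fixes one.
So $f_S^+ = f_\emptyset^- - qf_S^-$, as in \eqref{eq:duality}.
By (1), the transform of this function is
\[
(q + \one_s^2) - q = \one_s^2 = q + (q - 1)\one_s.
\]
Indeed, $B$ contains $q$ unipotent elements, and each other coset $gB$ contains $q - 1$ matrices of trace $2$.
\end{ex}

\section{Individual Parabolic Subgroups}\label{sec:local}

\subsection{}

Lemmas~\ref{lem:orbit} and~\ref{lem:fixed} concern one residue at a time.
In this section, we use that to refine Theorem~\ref{thm:main}.

\begin{prop}\label{prop:local}
Let $R$ be a $J$-residue, let $x, x'$ be flags, and let $v = \delta(x_R, x)$.
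Then
\[
|\{u \in V_R \mid ux = x'\}|
= \frac{|U_J|}{q_v}\, |\{y \in R \mid \delta(y, x) = \delta(y, x') = \wJ v\}|.
\]
\end{prop}

\begin{proof}
For $I \subseteq J$, let $\mathcal{R}_I$ be the set of $I$-residues contained in $R$.
These partition $R$.
Given a unipotent $u$ and a flag $x_0$ that it fixes, apply Lemma~\ref{lem:sieve} to the numbers $|\{y \in R \mid uy = y,\ \delta(y, x_0) = w\}|$.
By Lemma~\ref{lem:fixed}, the result is an identity of indicator functions:
\begin{equation}\label{eq:local}
\one_{V_R} = \sum_{I \subseteq J} (-1)^{|I|} \sum_{Q \in \mathcal{R}_I} q_I\, \one_{U_Q}.
\end{equation}
Next, put
\[
c_w = \frac{|U|}{q_w}\, |\{y \in R \mid \delta(y, x) = \delta(y, x') = w\}|.
\]
Sum \eqref{eq:local} over the elements of $G$ that send $x$ to $x'$.
Using Lemma~\ref{lem:orbit} and \eqref{eq:order}, then Lemma~\ref{lem:sieve}, we get
\[
|\{u \in V_R \mid ux = x'\}|
= \sum_{I \subseteq J} (-1)^{|I|} \sum_{w \in W^{I,-}} c_w
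= \sum_{w \in W^{J,+}} c_w.
\]
As $c_w$ vanishes outside $W_Jv$, only $w = \wJ v$ contributes to the last sum.
Finally, $|U|/q_{\wJ v} = |U_J|/q_v$.
\end{proof}

\subsection{Strata}

Identify $G/P_J$ with the set of $J$-residues.
For $v \in W^{J,-}$, let $E_{J,v}^\pm \subseteq E_J^\pm$ be the set of triples $(x, u, R)$ with $\delta(x_R, x) = v$.
We recover the theorem of \cite[\S3.2]{tw}, where the constant $|U_J|/q_v$ is written $|U_{\wJ v}|$.

\begin{cor}
For every $v \in W^{J,-}$,
\begin{align*}
\mult_!\one_{E_{J,v}^-} &= \frac{|U_J|}{q_v}\, \one_{v^{-1}} \ast \one_v,\\
\mult_!\one_{E_{J,v}^+} &= \frac{|U_J|}{q_v}\, \one_{v^{-1}} \ast \one_{\wJ}^2 \ast \one_v.
\end{align*}
\end{cor}

\begin{proof}
Sum Lemma~\ref{lem:orbit} and Proposition~\ref{prop:local} over the $J$-residues $R$ with $\delta(x_R, x) = v$.
These residues partition the set of flags $y$ with $\delta(y, x) \in W_Jv$.
Conclude by \eqref{eq:convolution} and (B).
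\end{proof}

\subsection{Recovering Kawanaka and Steinberg}

Let $V = V_S$ be the set of all unipotent elements of $G$.
Put $w_\circ = w_{S\circ}$ and $U_- = w_\circ Uw_\circ^{-1}$.

\begin{cor}[Kawanaka \cite{kawanaka}, Steinberg \cite{steinberg}]
For every $w \in W$,
\[
|V \cap BwB| = |U|\,|U_- \cap BwB|.
\]
Consequently, $|V| = |U|^2$.
\end{cor}

\begin{proof}
Call two flags \emph{opposite} if their relative position is $w_\circ$.
Evaluated at $(B, gB)$ with $J = S$, Theorem~\ref{thm:main}(2) says that $|V \cap gB|$ is the number of flags opposite to both $B$ and $gB$.
So $|V \cap BwB|$ counts the pairs $(y, x')$ such that $x' \in BwB/B$ and $y$ is opposite to both $B$ and $x'$.

Since $U_S$ is trivial, $U$ acts simply transitively on the flags opposite to $B$.
It also preserves $BwB/B$.
So the number of pairs is $|U|$ times the number with $y = w_\circ B$.
The flags opposite to $w_\circ B$ are the $uB$ with $u \in U_-$, each occurring once, which gives the first identity.
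Summing over $w$ gives the second.
\end{proof}

\end{document}
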